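\documentclass[12pt]{article}

\usepackage{latexsym,amssymb,amsmath}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\im}{im}

\newtheorem{lem}{Lemma}[section]
\newtheorem{co}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newenvironment{proof}{\noindent\textbf{Proof.}}{\hspace*{\fill}$\Box$\par\medskip}

\begin{document}
\title{A short proof of the restrictions on faithful linear
representations of Gersten's group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Button proved that a faithful linear representation of Gersten's free by
cyclic group must have characteristic zero and dimension greater than 4.
We give a short, self-contained proof, which also yields the sharp lower
bound of 6 due to Soroko. The restriction on the characteristic comes from
a sum of squares, and the restriction on the dimension from exhibiting six
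linearly independent vectors.
\end{abstract}

\section{Introduction}

Free by cyclic groups have very simple presentations, yet it can be hard
to say how they may be realised as groups of matrices. The standard
example of this difficulty is Gersten's group \cite{ger}
\[G=\langle a,b,c,t\mid tat^{-1}=a,\ tbt^{-1}=ba,\ tct^{-1}=ca^2\rangle
=F_3\rtimes\Z.\]
The main theorem of Button's paper \cite{min} (Corollary 6.4 and
Theorem 7.1 there) says that $G$ is not linear over any field of positive
characteristic, and that it does not embed in $GL(d,\C)$ for $d\leq 4$.
Soroko extended the second statement to $d=5$ (see \cite{wise} Remark 7).
Recently Wise \cite{wise} embedded $G$ in $SL(6,\C)$, and in
Proposition 8 of that paper he gave a proof of the bound $d\geq 6$.
His is the simplest earlier proof of the dimension bound that we know of.

Both Button's and Wise's proofs start from the fact that the eigenvalues
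of $a$ are roots of unity in any representation (\cite{min} Theorem 6.2,
published as \cite{fbc} Theorem 4.5). In \cite{min} this is obtained by
applying a maximum principle to a system of equations indexed by two
permutations, and in \cite{wise} it is quoted. Button then runs through
the Jordan forms for $t$ whose centraliser contains a non abelian free
group, computing with matrices in each case. Wise instead precomposes
with an injective endomorphism of $G$, passes to an irreducible
composition factor, rescales and takes logarithms. He then has a separate
argument for each of three families of nilpotent matrices: those of square
zero, those with at most two Jordan blocks, and those of type $(3,1,1)$,
the last by a calculation along a Jordan chain.

Here we replace the elimination of Jordan types by a direct count. The
elements $t,ta,ta^2$ are conjugate, and each centralises a non abelian
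free group containing $a$. We show that each of them therefore contributes
two vectors, and that the resulting six vectors are independent, for much
the same reason that eigenvectors with distinct eigenvalues are
independent. We work throughout in the given representation, with no
reduction to the irreducible case and no calculation in a Jordan basis.
All that remains of the case analysis is a brief remark about blocks of
size 2.

Several ingredients come from earlier work. The use of a free group in the
centraliser of $t$ is from \cite{min}. The use of logarithms, and the
identity behind our remark on blocks of size 2, appear in \cite{wise}.
Our count can also be seen as a converse to Wise's construction, which
uses one 2-dimensional summand for each of the three conjugate elements.
Our proof of the eigenvalue theorem is Gersten's observation that a line
cannot meet a circle three times, applied to eigenvalues rather than to
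translations of a CAT(0) space. A link between these two settings was
already made in \cite{asp}, where finitely generated linear groups of
positive characteristic are shown to act properly and semisimply on CAT(0)
spaces, but we will need no such action.

Section 2 recalls some linear algebra. Section 3 proves the eigenvalue
theorem and deals with positive characteristic, and Section 4 proves the
dimension bound. Section 5, which is not needed for the main theorem, uses
the same method to answer Question 2 at the end of \cite{min}.

\section{Preliminaries}

As in \cite{min}, we let $m_p(H)$ be the least dimension of a faithful
representation of the group $H$ over a field of characteristic $p$, or
$\infty$ if there is none. Enlarging the field does not affect
faithfulness, so $\F$ will always be algebraically closed. We put
$V=\F^d$.

In $G$ the element $t$ commutes with $a$, and the other two relations say
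that
\begin{equation}\label{conj}
g_i^{-1}tg_i=ta^i\quad\mbox{ for }i=0,1,2,\quad\mbox{ where }
g_0=1,\ g_1=b,\ g_2=c.
\end{equation}

\subsection{Logarithms}

Suppose that $\F$ has characteristic zero. For $g\in GL(V)$ let $g_u$ be
the unipotent part in its Jordan decomposition, and let $L(g)$ be the
nilpotent matrix $\log g_u=-\sum_{k=1}^{d}(I-g_u)^k/k$. We use three
standard facts. First, $L(hgh^{-1})=hL(g)h^{-1}$, so in particular the
centraliser of $g$ commutes with $L(g)$. Second, if $g$ and $h$ commute
then so do $L(g)$ and $L(h)$, and $L(gh)=L(g)+L(h)$. Third, if $g$ is
unipotent then $g=\exp L(g)$.

\subsection{Centralisers of nilpotent matrices}

The kernel of a nilpotent matrix $X$ is filtered by the subspaces
$S_j=\ker X\cap\im X^j$ for $j\geq 0$. We set
\[M_j(X)=S_{j-1}/S_j\quad\mbox{ for }j\geq 1.\]
Any matrix commuting with $X$ acts on each $M_j(X)$. As $\dim S_j$ is the
number of Jordan blocks of $X$ of size greater than $j$, we see that
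$\dim M_j(X)$ is the number of size exactly $j$. The next lemma is a form
of the classical description of the centraliser of $X$.

\begin{lem}\label{free}
A non abelian free subgroup of $GL(V)$ which commutes with a nilpotent
matrix $X$ acts faithfully on $\bigoplus_j M_j(X)$.
\end{lem}
\begin{proof}
The kernel $R$ of this action is unitriangular on $\ker X$ in a suitable
basis. The map $X^k$ embeds $\ker X^{k+1}/\ker X^k$ equivariantly in
$\ker X$, so $R$ can be made unitriangular on each of these quotients and
hence on $V$. Thus $R$ is a nilpotent normal subgroup of a non abelian
free group, so it is trivial.
\end{proof}

\section{Gersten's group in positive characteristic}

\begin{thm}\label{eig}
Let $T,A\in GL(d,\F)$ commute, where $\F$ has any characteristic. If
$T,TA,TA^2$ are conjugate then every eigenvalue of $A$ is a root of unity.
\end{thm}
\begin{proof}
Make $T$ and $A$ simultaneously upper triangular, with diagonal entries
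$t_1,\ldots,t_d$ and $a_1,\ldots,a_d$, and let $\Lambda\leq\F^*$ be the
group generated by these entries. For any homomorphism
$\phi:\Lambda\rightarrow\Z$, the number
\[q(s)=\sum_{k=1}^d\phi(t_ka_k^s)^2
=\sum_{k=1}^d\bigl(\phi(t_k)+s\,\phi(a_k)\bigr)^2\qquad(s\in\Z)\]
depends only on the characteristic polynomial of $TA^s$, so
$q(0)=q(1)=q(2)$. Therefore
\[0=q(0)-2q(1)+q(2)=2\sum_{k=1}^d\phi(a_k)^2.\]
Hence each $a_k$ is killed by every homomorphism from the finitely
generated abelian group $\Lambda$ to $\Z$, and so has finite order.
\end{proof}

\begin{co}\label{pos}
Let $H$ be a group with commuting elements $t,a$ such that $a$ has
infinite order and $t,ta,ta^2$ are conjugate. Then $m_p(H)=\infty$ for
every prime $p$. In particular this holds for Gersten's group.
\end{co}
\begin{proof}
In any $d$-dimensional representation of characteristic $p$,
Theorem \ref{eig} shows that a positive power of $a$ maps to a unipotent
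matrix $U$. Then $U^{p^d}-I=(U-I)^{p^d}=0$, so the image of $a$ has finite
order. Gersten's group satisfies the hypothesis by (\ref{conj}).
\end{proof}

\section{Gersten's group needs six dimensions}

We begin with the count, which involves no group theory.

\begin{lem}\label{six}
Let $X,N$ be commuting $d$ by $d$ matrices in characteristic zero, with
$N$ nilpotent, and put $X_i=X+iN$. If
\[N(\ker X_i)\not\subseteq\im X_i\quad\mbox{ for }i=0,1,2\]
then $d\geq 6$.
\end{lem}
\begin{proof}
Choose $v_i\in\ker X_i$ with $Nv_i\notin\im X_i$. As $N$ is nilpotent and
preserves $\ker X_i$, we can replace $v_i$ by some $N^lv_i$ so that also
$N^2v_i\in\im X_i$. For $k\neq i$ we have $X_iv_k=(i-k)Nv_k$, so $Nv_k$
and $N^2v_k$ lie in $\im X_i$ too.

Now suppose that $\sum_{k=0}^2(\alpha_kv_k+\beta_kNv_k)=0$. Applying $N$
and reducing modulo $\im X_i$ leaves only the term $\alpha_iNv_i$, so
every $\alpha_i$ is zero. Reducing the original relation modulo $\im X_i$
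then leaves only $\beta_iNv_i$, so every $\beta_i$ is zero. Thus the six
vectors $v_i,Nv_i$ are linearly independent.
\end{proof}

\begin{thm}\label{main}
If Gersten's group embeds in $GL(d,\F)$ then $\F$ has characteristic zero
and $d\geq 6$.
\end{thm}
\begin{proof}
Regard $G$ as a subgroup of $GL(d,\F)$. The characteristic is zero by
Corollary \ref{pos}, so we can set $X=L(t)$ and $N=L(a)$. By (\ref{conj})
the nilpotent matrices $X_i=X+iN=L(ta^i)$ are conjugate for $i=0,1,2$. By
Theorem \ref{eig} there is $e>0$ such that $a^e$ is unipotent, and then
$a^e=\exp(eN)$.

Fix $i$, take $k\neq i$ and put $h=g_i^{-1}g_k$. By (\ref{conj}) we have
$h(ta^k)h^{-1}=ta^i$, so both $a^e$ and $ha^eh^{-1}$ commute with $ta^i$
and hence with $X_i$. They generate a non abelian free subgroup of $F_3$,
because $h$ is a non trivial word in $b,c$. By Lemma \ref{free} the
element $a^e$ acts non trivially on some $M_j(X_i)$, so $N$ is non zero on
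this space. As $N$ is nilpotent, the space has dimension at least 2, which
means that $X_i$ has at least two Jordan blocks of size $j$.

Suppose that $d\leq 5$, so that $j\leq 2$. If $j=2$ then there is no room
for a larger block, so by conjugacy $(X+sN)^2=0$ for $s=0,1,2$. This
forces $NX=N^2=0$, so $N$ kills $\im X_i$ and is zero on $M_2(X_i)$ after
all. Hence $j=1$, which says that $N(\ker X_i)\not\subseteq\im X_i$. This
holds for each $i$, contradicting Lemma \ref{six}.
\end{proof}

This completes the proof of the theorems of Button and Soroko. The
embedding in \cite{wise} Corollary 6 shows that the bound is attained, so
$m_0(G)=6$.

\section{No uniform dimension for free by cyclic groups}

Question 2 at the end of \cite{min} asks whether a single $GL(d,\C)$
contains every group $F_n\rtimes\Z$. Button expected a negative answer on
account of the groups
\[G_n=\langle x_1,\ldots,x_n,t\mid tx_it^{-1}=x_ix_1^{i-1}
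\mbox{ for }1\leq i\leq n\rangle,\]
where $G_3=G$. Our method confirms this.

\begin{prop}
For $n\geq 3$ we have $m_0(G_n)\geq\sqrt{8n}-1$.
\end{prop}
\begin{proof}
Suppose that $G_n\leq GL(d,\F)$ in characteristic zero. Put $X=L(t)$ and
$N=L(x_1)$, so that $X+sN$ is conjugate to $X$ for $s=0,\ldots,n-1$. The
first two paragraphs of the proof of Theorem \ref{main} apply to the
subgroup $\langle x_1,x_2,x_3,t\rangle\cong G$. They give $j$ such that
$N$ is non zero on $M_j(X)$ and $X$ has at least two blocks of size $j$.
Thus there is a vector $v$ with $X^jv=0$ and $NX^{j-1}v\notin\im X^j$, and
the rank $r$ of $X^j$ is at most $d-2j$.

Take a basis $X^jw_1,\ldots,X^jw_r$ of $\im X^j$. The $r+1$ vectors
\[(X+sN)^jw_1,\ \ldots,\ (X+sN)^jw_r,\quad s^{-1}(X+sN)^jv\]
are polynomial in $s$. They are independent at $s=0$, where the last one
equals $jNX^{j-1}v$, and hence for all but finitely many $s$. So some
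minor of $(X+sN)^j$ of size $r+1$ is a non zero polynomial in $s$. It has
degree at most $j(r+1)$ and vanishes at $s=0,\ldots,n-1$, giving
\[n\leq j(r+1)\leq j(d+1-2j)\leq (d+1)^2/8\]
as required.
\end{proof}

In the other direction, \cite{wise} Proposition 3 gives
$m_0(G_n)\leq 2n$. This leaves the following question.

\medskip\noindent
{\bf Question}: Does $m_0(G_n)$ grow linearly with $n$?

\end{document}
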